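\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\bbh}{\mathbb{H}}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbt}{\mathbb{T}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\mci}{\mathcal{I}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\med}{med}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Medians and infinitary commutativity]{Medians and infinitary
commutativity in topological monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brazas and Gillespie proved that in a topological monoid, or more generally a
pre-$\Delta$-monoid, the homotopy class of an infinite concatenation of loops at
the identity does not depend on the order of the factors. We give a short proof
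in which their infinite recursion is replaced by one formula: a coordinatewise
median in the infinite torus. The formula also yields their bound on the image
of the homotopy and their factorization through the Specker group. As an
application, we reprove that the inclusion of a Hausdorff space into its James
reduced product is surjective on fundamental groups.
\end{abstract}

\maketitle

\section{Introduction}

By the Eckmann-Hilton Principle \cite{EH}, two loops $\alpha,\beta$ at the
identity of a topological monoid commute up to homotopy. The reason is visible
in a single square: the map $(s,t)\mapsto\alpha(s)\ast\beta(t)$ restricts to
$\alpha\cdot\beta$ along two sides and to $\beta\cdot\alpha$ along the other
two. Finitely many such exchanges will rearrange any finite concatenation. When
a sequence of loops shrinks to the basepoint, one may also concatenate all of
them, in any countable order, and finitely many exchanges no longer suffice.

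Infinite rearrangements appear in the work of Eda and Kawamura \cite{EK} on
higher-dimensional Hawaiian earrings. Brazas and Gillespie
\cite[Theorem 4.10]{BG} proved that they preserve the homotopy class of a loop
at the identity of any pre-$\Delta$-monoid, a property they call
\textit{transfinite $\pi_1$-commutativity}. Their proof brings one factor at a
time to the front, bounds the image of each exchange, and glues the infinitely
many resulting homotopies along shrinking rectangles \cite[Lemma 4.9]{BG}. A
second induction, which depends on the structure of the Hawaiian earring group
and produces infinite products of commutators, then shows that homomorphisms
induced by maps from the earring factor through the Specker group $\bbz^{\bbn}$
\cite[Lemma 3.3 and Theorem 3.6]{BG}. Brazas' later simplification of the
Eda-Kawamura argument \cite{Bcube} also moves one factor at a time and glues
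infinitely many homotopies. We know of no earlier proof for monoids that avoids
this scheme.

In this paper, we obtain the rearrangement theorem and the factorization
together from two observations. Regard the Hawaiian earring as the set $\bbt_1$
of points in the infinite torus with at most one non-zero coordinate, and let
$\bbt_2$ be the set of points with at most two. First, a loop in $\bbt_1$ that
lifts to a loop $c$ at the origin of $\bbr^{\bbn}$ is contracted within $\bbt_2$
by the coordinatewise median
\[(s,t)\mapsto \med\bigl(0,c(s),c(st)\bigr) \bmod 1\]
(Lemma \ref{medianlemma}). Second, multiplication extends any based map from
$\bbt_1$ to a pre-$\Delta$-monoid over $\bbt_2$ (Lemma \ref{extensionlemma}).
These two lemmas make up the whole proof of the main result
(Theorem \ref{maintheorem}). There is no recursion, no estimate on the size of a
homotopy, and no appeal to the structure of the earring group. Since the
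homotopy is built in a product space, its continuity is checked one coordinate
at a time.

Both observations have classical antecedents. The median is a majority operation,
and the use of such operations to trivialize homotopy groups is familiar in
topological algebra; see Taylor \cite{Taylor} and also \cite{LZ}. The point added
here is that the resulting contraction stays in $\bbt_2$. The extension over
$\bbt_2$ is the square $\alpha(s)\ast\beta(t)$, used for all pairs of circles at
once. The idea of expressing infinitary commutativity through the inclusion of
the earring in the torus is taken from \cite{BG}, which builds on the ``strong
abelianization'' of \cite{CC,Eda}.

Section \ref{sectionprelim} fixes notation. Section \ref{sectiontorus} defines
transfinite $\pi_1$-commutativity and gives the median homotopy, and Section
\ref{sectionmonoids} completes the proof of the main result. Section
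\ref{sectionjames} is a separate application: we use the median homotopy to
reprove the other principal theorem of \cite{BG}, that $\pi_1(X,e)$ surjects onto
the fundamental group of the James reduced product of $X$ whenever $X$ is
Hausdorff (Theorem \ref{jamestheorem}). No result of \cite{BG} is assumed.

\section{Preliminaries and Notation}\label{sectionprelim}

Maps are continuous, $I=[0,1]$, and $\bbn=\{1,2,\dots\}$. For paths, we use
$\alpha\cdot\beta$ for concatenation, $\alpha^{-}$ for reversal, and $\simeq$ for
homotopy relative to endpoints. Loops $\alpha_1,\alpha_2,\dots$ based at $x$ form
a \textit{null-sequence} if each neighborhood of $x$ contains all but finitely
many of their images.

\begin{definition}[\cite{BG}]
A \textit{pre-$\Delta$-monoid} is a monoid $(M,\ast,e)$ with a topology in which
$t\mapsto\alpha(t)\ast\beta(t)$ is continuous whenever $\alpha,\beta:I\to M$ are
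continuous.
\end{definition}

All topological monoids are examples. We impose no separation axiom on $M$, and
we put $A\ast B=\{a\ast b\mid a\in A,\ b\in B\}$ for $A,B\subseteq M$.

Apart from path lifting for $\bbr\to\bbr/\bbz$, the proof of the main result uses
two textbook facts: there is a continuous surjection $I\to I^2$, and every
continuous surjection between compact Hausdorff spaces is a quotient map.

\section{Transfinite commutativity and the infinite torus}\label{sectiontorus}

\subsection{The Hawaiian earring and infinite concatenations}

Let $\bbt=(\bbr/\bbz)^{\bbn}$ be the infinite torus, written additively and based
at $0$. The points with at most $k$ non-zero coordinates form a closed, hence
compact, subspace $\bbt_k$. The \textit{Hawaiian earring} is $\bbh=\bbt_1$. It is
the union of the coordinate circles $C_n$, and we parameterize $C_n$ by the loop
$\ell_n$ whose $n$-th coordinate is $t\bmod 1$. A null-sequence $\{\alpha_n\}$ at
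$x\in X$ determines a map $f:(\bbh,0)\to(X,x)$ by $f\circ\ell_n=\alpha_n$.

For a non-empty open interval $(a,b)\subseteq I$, let
$\theta_{(a,b)}:I\to\bbr/\bbz$ be the loop equal to $\frac{s-a}{b-a}\bmod 1$ for
$s\in(a,b)$ and to $0$ elsewhere. Call a sequence $\mci=\{I_n\}$ of pairwise
disjoint intervals of this kind an \textit{arrangement}. Then
$\ell_{\mci}=(\theta_{I_n})_{n\in\bbn}$ is a loop with image $\bbh$, and we put
\[\prod_{\mci}\alpha_n=f\circ\ell_{\mci}.\]
This loop traverses $\alpha_n$ on $I_n$ and has the value $x$ elsewhere. The
intervals $I_n=\left(\frac{n-1}{n},\frac{n}{n+1}\right)$ give the
\textit{infinite concatenation} $\prod_{n=1}^{\infty}\alpha_n$. The gaps of the
middle-third Cantor set, listed by decreasing length and then from left to right,
give the \textit{transfinite concatenation} $\prod_{\tau}\alpha_n$.

\begin{definition}[\cite{BG}]
A space $X$ is \textit{transfinitely $\pi_1$-commutative at $x$} if
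$\prod_{\tau}\alpha_n\simeq\prod_{\tau}\alpha_{\phi(n)}$ for all null-sequences
$\{\alpha_n\}$ at $x$ and all bijections $\phi:\bbn\to\bbn$.
\end{definition}

Permuting the factors amounts to changing the arrangement:
\begin{equation}\label{permute}
\prod_{\mci}\alpha_{\phi(n)}=\prod_{\mci'}\alpha_n,
\qquad\text{where }I_n'=I_{\phi^{-1}(n)}.
\end{equation}

\subsection{The median homotopy}

For a loop $\gamma=(\gamma_n)$ in $\bbt$ based at $0$, let
$\deg(\gamma)\in\bbz^{\bbn}$ be the sequence of degrees of the loops
$\gamma_n:I\to\bbr/\bbz$. Thus $\deg(\ell_{\mci})=(1,1,\dots)$ for every
arrangement $\mci$. The homomorphism $\deg:\pi_1(\bbh,0)\to\bbz^{\bbn}$ is onto,
since the loop $(m_n\theta_{I_n})_{n\in\bbn}$ has degree $(m_n)$.

Let
\[\med(a,b,c)=\max\{\min\{a,b\},\min\{a,c\},\min\{b,c\}\}\]
be the median of three real numbers. It is continuous, it always equals one of
its arguments, and if two arguments agree, it equals their common value.

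\begin{lemma}[Median Homotopy]\label{medianlemma}
If $\beta,\beta'$ are loops in $\bbt_k$ based at $0$ and
$\deg(\beta)=\deg(\beta')$, then $\beta\simeq\beta'$ in $\bbt_{2k}$.
\end{lemma}

\begin{proof}
It suffices to contract $\gamma=\beta^{-}\cdot\beta'$ in $\bbt_{2k}$. Since
$\deg(\gamma)=0$, each coordinate $\gamma_n$ lifts to a path $c_n:I\to\bbr$ with
$c_n(0)=c_n(1)=0$. Define $H:I^2\to\bbt$ by
\[H_n(s,t)=\med\bigl(0,c_n(s),c_n(st)\bigr)\bmod 1.\]
The coordinates $H_n$ are continuous, so $H$ is continuous. When $t=1$, the last
two arguments agree, so $H(s,1)=\gamma(s)$. When $t=0$, $s=0$, or $s=1$, two of
the arguments are $0$, so $H(s,t)=0$. Finally, $H_n(s,t)$ is one of $0$,
$\gamma_n(s)$, $\gamma_n(st)$. As $\gamma(s)$ and $\gamma(st)$ each have at most
$k$ non-zero coordinates, $H(s,t)$ has at most $2k$.
\end{proof}

\section{Fundamental groups of monoids}\label{sectionmonoids}

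In this section, $M$ is a pre-$\Delta$-monoid with identity $e$.

\begin{lemma}[Extension]\label{extensionlemma}
Every map $f:(\bbh,0)\to(M,e)$ extends to a map $g:\bbt_2\to M$ with image in
$f(\bbh)\ast f(\bbh)$.
\end{lemma}

\begin{proof}
Define $F:\bbh^2\to M$ by $F(x,y)=f(x)\ast f(y)$. Since $\bbh^2$ is a continuous
image of $I^2$, there is a continuous surjection $p=(p_1,p_2):I\to\bbh^2$. The
function $F\circ p$ is the product of the paths $f\circ p_1$ and $f\circ p_2$, so
it is continuous. As $p$ is a quotient map, $F$ is continuous.

Consider the closed subset
\[K=\{(x,y)\in\bbh^2\mid x_i=0\text{ or }y_j=0\text{ whenever }i\geq j\}.\]
It consists of $\bbh\times\{0\}$, $\{0\}\times\bbh$, and the tori
$C_i\times C_j$ with $i<j$. Addition $K\to\bbt_2$ is a continuous surjection of
compact Hausdorff spaces, hence a quotient map. Its fiber over a point with two
non-zero coordinates is a singleton. Its fiber over $x\in\bbh$ is
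$\{(x,0),(0,x)\}$, and $F(x,0)=f(x)=F(0,x)$. Therefore $F|_K$ descends to a map
$g:\bbt_2\to M$ with $g|_{\bbh}=f$ and image in $f(\bbh)\ast f(\bbh)$.
\end{proof}

\begin{theorem}\label{maintheorem}
Every pre-$\Delta$-monoid $M$ is transfinitely $\pi_1$-commutative at $e$. More
generally, if $f:(\bbh,0)\to(M,e)$ is a map and $\beta,\beta'$ are loops in
$\bbh$ based at $0$ with $\deg(\beta)=\deg(\beta')$, then
$f\circ\beta\simeq f\circ\beta'$ by a homotopy in $f(\bbh)\ast f(\bbh)$.
\end{theorem}

\begin{proof}
Lemma \ref{medianlemma} with $k=1$ gives a homotopy $\beta\simeq\beta'$ in
$\bbt_2$. Composing it with the map $g$ of Lemma \ref{extensionlemma} proves the
second statement. Taking $\beta=\ell_{\mci}$ and $\beta'=\ell_{\mci'}$, we get
$\prod_{\mci}\alpha_n\simeq\prod_{\mci'}\alpha_n$ for every null-sequence
$\{\alpha_n\}$ at $e$ and any two arrangements. The first statement now follows
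from \eqref{permute}.
\end{proof}

\begin{remark}
The two arrangements need not have the same order type. Since $f(\bbh)$ is the
image of $\prod_{n=1}^{\infty}\alpha_n$, the bound on the homotopy is exactly the
one in the Infinite Shuffle Lemma \cite[Lemma 4.9]{BG}. Note also that the proof
does not use associativity of $\ast$.
\end{remark}

The following two consequences are \cite[Corollary 4.12]{BG} and
\cite[Theorem 4.15]{BG}.

\begin{corollary}
For each map $f:(\bbh,0)\to(M,e)$, the induced homomorphism $f_{\#}$ equals
$h\circ\deg$ for a unique homomorphism $h:\bbz^{\bbn}\to\pi_1(M,e)$.
\end{corollary}

\begin{proof}
By Theorem \ref{maintheorem}, $f_{\#}$ is constant on the fibers of the
surjective homomorphism $\deg:\pi_1(\bbh,0)\to\bbz^{\bbn}$.
\end{proof}

\begin{corollary}
If $M$ is a group, then $M$ is transfinitely $\pi_1$-commutative at every
$a\in M$.
\end{corollary}

\begin{proof}
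The operation $(x,y)\mapsto x\ast a^{-1}\ast y$ makes $M$ a pre-$\Delta$-monoid
with identity $a$.
\end{proof}

\section{The James Reduced Product}\label{sectionjames}

Let $X$ be a Hausdorff space with basepoint $e$. The \textit{James reduced
product} $J(X)$ \cite{James} is the set of finite words in $X\setminus\{e\}$,
based at the empty word, which we also call $e$. It has the quotient topology
from the function $q:\coprod_{k\in\bbn}X^k\to J(X)$ that deletes all entries
equal to $e$. Write $|u|$ for the length of a word $u$ and $\sigma:X\to J(X)$ for
the restriction of $q$ to $X^1$. Our goal is the following theorem of Brazas and
Gillespie \cite[Theorem 5.16]{BG}.

\begin{theorem}\label{jamestheorem}
The homomorphism $\sigma_{\#}:\pi_1(X,e)\to\pi_1(J(X),e)$ is surjective.
\end{theorem}

The proof in \cite{BG} lowers the maximal word length along a loop by one at a
time, using two kinds of deformation. We instead follow each letter from its
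creation to its disappearance, as in the usual picture of $J(X)$ as a space of
labeled particles on a line \cite{Segal}. This factors the loop through some
$\bbt_k$, where Lemma \ref{medianlemma} applies.

\subsection{The topology of $J(X)$}

We borrow the standard neighborhoods of \cite[Section 5.1]{BG}. Given a word
$u=x_1\cdots x_m$ with $m\geq0$, choose open sets $U_i\ni x_i$ and $V\ni e$ such
that $U_i\cap V=\emptyset$ for all $i$. These exist, and may be taken as small as
we like, because $X$ is Hausdorff. Let $N$ be the set of words having exactly $m$
letters outside $V$, the $i$-th of which lies in $U_i$. The preimage of $N$ in
$X^k$ is a union of products of the sets $U_i$ and $V$, so $N$ is open. We call
$N$ a \textit{standard neighborhood} of $u$. For $v\in N$, let $z_i^N(v)$ be the
position in $v$ of its $i$-th letter outside $V$.

\begin{lemma}\label{positionlemma}
If $N$ and $\wt N$ are standard neighborhoods of any two words, then the sign
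(positive, negative, or zero) of $z_i^N-z_j^{\wt N}$ is locally constant on
$N\cap\wt N$.
\end{lemma}

\begin{proof}
Let $v=y_1\cdots y_r\in N\cap\wt N$. Choose a standard neighborhood $N'$ of $v$
such that $V'\subseteq V\cap\wt V$ and each $U_l'$ lies in all of the sets
defining $N$ or $\wt N$ that contain $y_l$. Put $a=z_i^N(v)$ and
$b=z_j^{\wt N}(v)$. Then $N'\subseteq N\cap\wt N$, and on $N'$ we have
$z_i^N=z_a^{N'}$ and $z_j^{\wt N}=z_b^{N'}$. Their difference has the sign of
$a-b$ throughout $N'$.
\end{proof}

\begin{lemma}\label{boundedlemma}
Word length is bounded on every compact subset of $J(X)$.
\end{lemma}

\begin{proof}
Otherwise, the compact set contains an infinite set $D$ of words of distinct
lengths. Every subset of $D$ has finite preimage in each $X^k$ and so is closed
in $J(X)$. Thus $D$ is closed and discrete, contradicting compactness.
\end{proof}

Let $f:(\bbh,0)\to(X,e)$ be a map and $\prec$ be a linear order on $\bbn$. Each
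$x\in\bigcup_k\bbt_k$ is uniquely a sum $x^1+\dots+x^r$ with $r\geq 0$,
$x^a\in C_{n_a}\setminus\{0\}$, and $n_1\prec\dots\prec n_r$. Define
$f_{\prec}(x)=q(f(x^1),\dots,f(x^r))$, with $f_{\prec}(0)=e$. Note that
$f_{\prec}=\sigma\circ f$ on $\bbh$.

\begin{lemma}\label{orderedlemma}
The function $f_{\prec}$ is continuous on each $\bbt_k$.
\end{lemma}

\begin{proof}
Let $K\subseteq\bbh^k$ be the closed set of tuples $(x^1,\dots,x^k)$ such that
$x^a_i=0$ or $x^b_j=0$ whenever $a<b$ and $i\succeq j$. As in Lemma
\ref{extensionlemma}, addition $K\to\bbt_k$ is a quotient map. Its composition
with $f_{\prec}$ is the continuous function
$(x^1,\dots,x^k)\mapsto q(f(x^1),\dots,f(x^k))$.
\end{proof}

\subsection{The surjectivity of $\sigma_{\#}$}

\begin{lemma}\label{strandlemma}
Every loop $\alpha$ in $J(X)$ based at $e$ equals $f_{\prec}\circ\gamma$ for some
map $f:(\bbh,0)\to(X,e)$, linear order $\prec$ on $\bbn$, and loop $\gamma$ based
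at $0$ in some $\bbt_k$, $k\geq1$.
\end{lemma}

\begin{proof}
Call a function $p:I_p\to\bbn$ on a non-empty open interval
$I_p=(a_p,b_p)\subseteq(0,1)$ a \textit{track} if it locally has the form
$z_i^N\circ\alpha$. For any two tracks, the sign of $p-p'$ is constant on the
interval $I_p\cap I_{p'}$ by Lemma \ref{positionlemma}. Hence, given $s\in I$ and
$1\leq j\leq|\alpha(s)|$, the tracks with $p(s)=j$ glue to a unique maximal one.
We call the maximal tracks \textit{strands}. Exactly $|\alpha(s)|$ strands are
defined at $s$, and each strand is defined at some rational number, so there are
countably many. For a strand $p$, let $\alpha_p(s)$ be the letter of $\alpha(s)$
in position $p(s)$ if $s\in I_p$, and let $\alpha_p(s)=e$ otherwise.

Fix $s_0\in I$, a standard neighborhood $N$ of $\alpha(s_0)$, and an interval
$W\ni s_0$, open in $I$, with $\alpha(W)\subseteq N$. The strands defined at
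$s_0$ restrict on $W$ to the functions $z_i^N\circ\alpha$, and these account for
all letters outside $V$. Therefore
\[\alpha_p(W)\subseteq U_i\ \text{ if }p(s_0)=i,
\qquad\qquad \alpha_p(W)\subseteq V\ \text{ if }s_0\notin I_p.\]
Since $U_i$ and $V$ may be arbitrarily small, each $\alpha_p$ is continuous at
$s_0$. Moreover, taking each $V$ inside a given neighborhood of $e$ and covering
$I$ by finitely many such $W$, we see that this neighborhood contains the images
of all but finitely many $\alpha_p$.

Write $p\to p'$ if $I_p\cap I_{p'}\neq\emptyset$ and $p<p'$ there. This relation
has no cycles. Indeed, a shortest cycle would have length at least $3$. Choose
consecutive members $p'\to p\to p''$ of it with $b_p$ least. All three strands
are defined just before $b_p$, and there $p'<p<p''$. Thus $p'\to p''$, which
gives a shorter cycle.

Now identify the set of strands with a subset $P$ of $\bbn$. The transitive
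closure of $\to$ is a strict partial order, so it extends to a linear order
$\prec$ on $\bbn$ \cite{Szp}. For $p\in P$, put
\[f(\ell_p(t))=\alpha_p\bigl(a_p+t(b_p-a_p)\bigr),
\qquad\qquad\gamma_p=\theta_{I_p}.\]
For $n\notin P$, let $f\circ\ell_n$ and $\gamma_n$ be constant at $e$ and $0$,
respectively. The loops $f\circ\ell_n$ form a null-sequence, so $f$ is
continuous. The non-zero coordinates of $\gamma(s)$ are indexed by the strands
defined at $s$, and $\prec$ lists these in order of position. Hence
$f_{\prec}(\gamma(s))=\alpha(s)$, and $\gamma$ lies in some $\bbt_k$ by Lemma
\ref{boundedlemma}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{jamestheorem}]
Write a given loop as $\alpha=f_{\prec}\circ\gamma$ with $\gamma$ in $\bbt_k$,
using Lemma \ref{strandlemma}. Choose a loop $\beta$ in $\bbh$ based at $0$ with
$\deg(\beta)=\deg(\gamma)$. By Lemma \ref{medianlemma}, $\gamma\simeq\beta$ in
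$\bbt_{2k}$, where $f_{\prec}$ is continuous by Lemma \ref{orderedlemma}. Thus
$\alpha\simeq f_{\prec}\circ\beta=\sigma\circ f\circ\beta$.
\end{proof}

\end{document}
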